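\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.54cm]{geometry}
\usepackage{sectsty}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\sectionfont{\centering}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{The Optimal Maximum Degree of Spanning Arborescences\\ in Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Koml\'os--S\'ark\"ozy--Szemer\'edi theorem and its directed version give spanning trees of maximum degree up to $cn/\log n$. For oriented graphs, Ara\'ujo, Santos and Stein proved that minimum semidegree $(3/8+\gamma)n$ forces all spanning oriented trees of bounded degree, while an arborescence found by Rozho\v{n} and \v{S}\'amal shows that the degree cannot exceed order $\sqrt n$. We determine the optimal order of the maximum degree for arborescences. For every $\gamma>0$ there is $c>0$ such that every large $n$-vertex oriented graph $G$ contains every $n$-vertex arborescence $T$ for which
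\[
\delta^0(G)\ge(3/8+\gamma)n\ \text{ and }\ \Delta(T)\le cn^{1/3},\qquad\text{or}\qquad
\delta^0(G)\ge(2/5+\gamma)n\ \text{ and }\ \Delta(T)\le cn^{1/2}.
\]
The constants $3/8$ and $2/5$ are best possible, and so are both degree bounds, up to the value of $c$. Thus the answer jumps from order $n^{1/3}$ to order $n^{1/2}$ at semidegree $2n/5$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS1} proved that every large $n$-vertex graph of minimum degree at least $(1/2+\gamma)n$ contains every spanning tree of bounded degree. They later \cite{KSS2} allowed maximum degree $cn/\log n$, which is optimal apart from the constant. Mycroft and Naia \cite{MN2} carried the bounded degree statement over to digraphs, and Kathapurkar and Montgomery \cite{KM} reached the optimal degree there as well. Below, $\delta^0(G)$ is the \emph{minimum semidegree} of $G$, the smallest of all its indegrees and outdegrees, and $\Delta(T)$ is the maximum degree of the underlying tree of $T$.

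\begin{theorem}[\cite{KM}]\label{thm:KM}
For every $\gamma>0$ there are $c>0$ and $n_0$ such that every digraph $G$ on $n\ge n_0$ vertices with $\delta^0(G)\ge(1/2+\gamma)n$ contains every $n$-vertex oriented tree $T$ with $\Delta(T)\le cn/\log n$.
\end{theorem}

An \emph{oriented graph} is a digraph with no loops and no cycles of length two. Its minimum semidegree is less than $n/2$, so Theorem~\ref{thm:KM} never applies to it. In this setting the threshold for a Hamilton cycle is about $3n/8$. The lower bound is due to H\"aggkvist \cite{Hag}. The upper bound was proved asymptotically by Kelly, K\"uhn and Osthus \cite{KKO1}, and exactly by Keevash, K\"uhn and Osthus \cite{KKO2}.

\begin{theorem}[\cite{KKO2}]\label{thm:KKO}
Every sufficiently large $n$-vertex oriented graph $G$ with $\delta^0(G)\ge(3n-4)/8$ has a directed Hamilton cycle.
\end{theorem}

Recently, Ara\'ujo, Santos and Stein \cite{ASS} showed that the same constant governs spanning trees of bounded degree.

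\begin{theorem}[\cite{ASS}]\label{thm:ASS}
For all $\gamma>0$ and $\Delta\in\mathbb N$ there is $n_0$ such that every oriented graph $G$ on $n\ge n_0$ vertices with $\delta^0(G)\ge(3/8+\gamma)n$ contains every $n$-vertex oriented tree $T$ with $\Delta(T)\le\Delta$.
\end{theorem}

The degree bound of Theorem~\ref{thm:KM} cannot be attained here. As recorded in \cite{ASS}, Rozho\v{n} and \v{S}\'amal observed that a power of a directed cycle misses a spanning tree of maximum degree about $\sqrt n$. This leaves the following problem.

\begin{problem}\label{prob}
Given $3/8<\delta<1/2$, up to which maximum degree does the condition $\delta^0(G)\ge\delta n$ force spanning trees in an $n$-vertex oriented graph $G$?
\end{problem}

We solve Problem~\ref{prob}, up to a constant factor and for every $\delta\neq2/5$, for \emph{arborescences}, that is, rooted trees in which all edges point away from the root. This class contains both the directed Hamilton path and the tree of Rozho\v{n} and \v{S}\'amal.

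\begin{theorem}\label{thm:main}
For every $\gamma>0$ there are $c>0$ and $n_0$ with the following property. Let $G$ be an oriented graph and $T$ an arborescence, both on $n\ge n_0$ vertices. Suppose that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\delta^0(G)\ge(3/8+\gamma)n$ and $\Delta(T)\le cn^{1/3}$, or
\item $\delta^0(G)\ge(2/5+\gamma)n$ and $\Delta(T)\le cn^{1/2}$.
\end{enumerate}
Then $G$ contains a copy of $T$.
\end{theorem}

The next proposition shows that both constants and both exponents are optimal. Part (a) is H\"aggkvist's construction and part (c) is that of Rozho\v{n} and \v{S}\'amal. Part (b) shows that, below semidegree $2n/5$, there is an obstruction long before degree $\sqrt n$.

\begin{proposition}\label{prop:sharp}
For all large $n$, each of the following is satisfied by an $n$-vertex oriented graph $G$ and an $n$-vertex arborescence $T$ that is not contained in $G$:
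\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\delta^0(G)\ge3n/8-O(1)$ and $\Delta(T)=2$;
\item $\delta^0(G)\ge2\lfloor n/5\rfloor$ and $\Delta(T)\le n^{1/3}+2$;
\item $\delta^0(G)\ge\lfloor n/2\rfloor-1$ and $\Delta(T)\le n^{1/2}+2$.
\end{enumerate}
\end{proposition}

Let $f(n,\delta)$ be the largest $\Delta$ such that every $n$-vertex oriented graph $G$ with $\delta^0(G)\ge\delta n$ contains every $n$-vertex arborescence of maximum degree at most $\Delta$. The two results together give its order of magnitude.

\begin{corollary}
For fixed $\delta$ and $n\to\infty$,
\[
f(n,\delta)=\begin{cases}\Theta(n^{1/3})&\text{if }3/8<\delta<2/5,\\ \Theta(n^{1/2})&\text{if }2/5<\delta<1/2.\end{cases}
\]
\end{corollary}

For arbitrarily oriented trees the upper bounds remain valid, but we do not prove matching lower bounds; see Section~\ref{sec:remarks}.

\smallskip
\noindent\textbf{Organization:}
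Section~\ref{sec:prelim} fixes notation and sketches the argument, and Section~\ref{sec:tools} gathers the tools. In Section~\ref{sec:prep} we prove the linking, connecting, absorbing and almost covering lemmas. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:completion} and Proposition~\ref{prop:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:remarks} contains open questions.

\section{Preliminaries and proof overview}\label{sec:prelim}

\subsection{Notation}

For a vertex $x$ of a digraph, $N^+(x)$ and $N^-(x)$ are its sets of out-neighbors and in-neighbors. For a vertex set $S$ we put $d^\pm(x,S)=|N^\pm(x)\cap S|$ and $N^\pm(S)=\bigcup_{x\in S}N^\pm(x)$. Note that $N^\pm(S)$ may meet $S$. Two vertices are \emph{adjacent} if an edge joins them in either direction. All paths and cycles are directed.

In an arborescence, the \emph{children} of a vertex are its out-neighbors, and the \emph{parent} of a non-root vertex is its in-neighbor. A \emph{leaf} is a vertex with no children. We say that $v$ lies \emph{at distance $i$ below} $u$ if there is a path of length $i$ from $u$ to $v$.

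We write $a\ll b$ when $a$ is chosen sufficiently small in terms of $b$ and of all constants further to the right. Rounding is ignored where it has no effect.

\subsection{Proof strategy}

Let $\ell=3$ in case (i) and $\ell=2$ in case (ii), so that $\Delta(T)\le cn^{1/\ell}$. The first $\ell$ levels below a vertex of $T$ are then small, but level $\ell+1$ may contain almost the whole tree. We therefore need to reach every vertex of $G$ in exactly $\ell+1$ steps. We combine this with the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

\smallskip
\textbf{$\bullet$ Step 1: Linking sets.}
We show that the vertices reached from $x$ in $\ell$ steps form a \emph{linking} set: they dominate $G$, and their out-neighborhoods cannot be separated by a partition of $V(G)$. For $\ell=3$ this holds for every $x$. For $\ell=2$ it holds throughout a set $K$ that induces a subgraph of linear minimum outdegree. This step is where the exponents and the constant $2/5$ arise.

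\smallskip
\textbf{$\bullet$ Step 2: Cutting the tree.}
We cut $T$ into small pieces at a bounded number of anchors. Anchors with many descendants close below them are guided into $K$.

\smallskip
\textbf{$\bullet$ Step 3: Absorbing structure.}
We embed a small initial subtree so that any small set of leftover vertices can be brought in later. Following Krivelevich \cite{Kri}, we distinguish between many leaves and many bare paths. In the first case we move leaves, a variant of the switching used in \cite{BMPP,KM}. In the second we use random sets of constant size, which inherit the degree condition.

\smallskip
\textbf{$\bullet$ Step 4: Almost covering.}
We wind most of the other pieces around a cycle of regular pairs, as is done for tournaments in \cite{KMO,MN1}. By Step 1 each piece may start at any cluster, so random starting points balance the clusters.

\section{Useful lemmas and tools}\label{sec:tools}

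\subsection{Regularity and Hamiltonicity tools}

The \emph{density} of an ordered pair $(A,B)$ of disjoint vertex sets is the number of edges from $A$ to $B$ divided by $|A||B|$. The pair is \emph{$\varepsilon$-regular} if, whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|>\varepsilon|A|$ and $|B'|>\varepsilon|B|$, the densities of $(A',B')$ and $(A,B)$ differ by less than $\varepsilon$.

\begin{lemma}\label{lem:cycle}
Let $1/n\ll1/M\ll\varepsilon\ll\eta\ll\gamma$, and let $G$ be an $n$-vertex oriented graph with $\delta^0(G)\ge(3/8+\gamma)n$. Then there are disjoint sets $V_1,\dots,V_k$ of equal size, with $k\le M$, that cover all but at most $\varepsilon n$ vertices and such that each pair $(V_i,V_{i+1})$, with indices modulo $k$, is $\varepsilon$-regular of density at least $\eta$.
\end{lemma}

\begin{proof}
Apply the degree form of the Diregularity Lemma \cite{AS} with parameters $\varepsilon$ and $\eta$. By \cite[Lemma~3.2]{KKO1}, the reduced digraph, of order $k$, has a spanning oriented subgraph of minimum semidegree at least $(3/8+\gamma-3\varepsilon-\eta)k$. Number the clusters along a Hamilton cycle given by Theorem~\ref{thm:KKO}.
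\end{proof}

A digraph on $m$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every set $S$ with $\tau m<|S|<(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ in-neighbors in $S$. We use two known facts, both for $1/m\ll\nu\ll\tau\ll\gamma$. First, every $m$-vertex oriented graph of minimum semidegree at least $(3/8+\gamma)m$ is a robust $(\nu,\tau)$-outexpander \cite[Lemma~13.1]{KO}. Second, every $m$-vertex robust $(\nu,\tau)$-outexpander of minimum semidegree at least $\gamma m$ has a Hamilton cycle \cite[Theorem~16]{KOT}. They have the following standard consequence.

\begin{lemma}\label{lem:hamcon}
Let $1/m\ll\gamma$, and let $H$ be an $m$-vertex oriented graph with $\delta^0(H)\ge(3/8+\gamma)m$. Then $H$ has a Hamilton path from $a$ to $b$ for all distinct vertices $a,b$.
\end{lemma}

\begin{proof}
Replace $a$ and $b$ by one vertex with out-neighborhood $N^+(a)\setminus\{b\}$ and in-neighborhood $N^-(b)\setminus\{a\}$. The resulting digraph is a robust $(\nu/2,2\tau)$-outexpander of minimum semidegree at least $m/3$. A Hamilton cycle in it gives the path.
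\end{proof}

\subsection{Further auxiliary results}

Besides Chernoff's bound for hypergeometric variables, we use this form of the Azuma--Hoeffding inequality (see \cite[Chapter~2]{JLR}).

\begin{lemma}\label{lem:azuma}
Let $X_1,\dots,X_m$ be random variables adapted to a filtration $(\mathcal F_i)$, with $0\le X_i\le w_i$ for constants $w_i$. For every $a>0$,
\[
\mathbb P\Bigl(\sum_iX_i\le\sum_i\mathbb E[X_i\mid\mathcal F_{i-1}]-a\Bigr)\le\exp\Bigl(-\frac{a^2}{2\sum_iw_i^2}\Bigr).
\]
\end{lemma}

The next lemma provides the anchors at which the tree is cut.

\begin{lemma}\label{lem:cut}
Let $\ell\in\{2,3\}$ and $1/n\ll c\ll\xi\ll\eta\ll1$. Let $T$ be an $n$-vertex arborescence with $\Delta(T)\le cn^{1/\ell}$. There are a set $A$ of at most $\xi^{-2}$ vertices, called \emph{anchors} and including the root, and a function $r\colon A\to\{0,\dots,4\}$ with the following properties.
\begin{enumerate}[label=\textnormal{(A\arabic*)}]
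\item Every component of $T-A$ has at most $\xi n$ vertices.
\item Let $u$ be an anchor with parent $u'$. If $u'\notin A$ then $r(u)=4$, and if $u'\in A$ then $r(u')\le r(u)+1$.
\item For $a\in A$, put $s(a)=\ell$ if $r(a)=0$ and $s(a)=3$ otherwise. Call a vertex \emph{shallow} if it lies at distance between $1$ and $s(a)$ below some anchor $a$. At most $\eta n$ vertices are shallow.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeatedly choose a lowest vertex whose remaining subtree has more than $\xi n$ vertices, and remove that subtree. The chosen vertices and the root form a set $A_0$ of size at most $1/\xi+1$ that satisfies (A1).

Let $h(u)$ be the length of a shortest path from $u$ to $A_0$, with $h(u)=\infty$ if there is none. Let $m(u)$ be the number of vertices at distance $1$, $2$ or $3$ below $u$. Since $\sum_um(u)\le3n$, there is a multiple $j$ of $4$ with $0\le j\le24/\eta$ and
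\[
\sum_{u:\ j<h(u)\le j+4}m(u)\le\eta n/2 .
\]
Put $A=\{u:h(u)\le j+4\}$ and $r(u)=\max\{0,h(u)-j\}$. Then $A_0\subseteq A$ and $|A|\le(j+5)|A_0|\le\xi^{-2}$. Property (A2) follows from $h(u')\le h(u)+1$. The number of shallow vertices is at most $\eta n/2+3|A|c^\ell n\le\eta n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preparation for Theorem~\ref{thm:main}}\label{sec:prep}

\noindent\textbf{4.1.1 Linking Lemma.}

\smallskip
We begin with three statements that have no error terms. In Lemmas~\ref{lem:twostep}--\ref{lem:holes}, $H$ is an oriented graph on $k$ vertices, $d$ is an integer with $\delta^0(H)\ge d>3k/8$, and $t=k-2d$. Thus $t<d$ and $t<2(d-t)$. Two observations are used repeatedly.
\begin{enumerate}[label=(F\arabic*)]
\item Each vertex is non-adjacent to at most $t$ vertices, itself included. In particular, independent sets have size at most $t$.
\item Every non-empty set $S$ contains a vertex with at most $|S|/2$ out-neighbors in $S$, and a vertex with at most $|S|/2$ in-neighbors in $S$.
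\end{enumerate}

\begin{lemma}\label{lem:twostep}
If $S\subseteq V(H)$ and $|S|\ge d$, then at most $t$ vertices lie outside $N^+(N^+(S))$.
\end{lemma}

\begin{proof}
Let $U=V(H)\setminus N^+(N^+(S))$, so that $N^+(S)\cap N^-(U)=\emptyset$. Suppose that $|U|>t$. By (F1), both $S$ and $U$ span an edge. Hence $P=S\cap N^+(S)$ and $Q=U\cap N^-(U)$ are non-empty.

A vertex of $P$ has no out-neighbor in $U$, and its out-neighbors in $S$ belong to $P$. So all its out-neighbors in $S\cup U$ belong to $P\setminus U$. Choose a vertex of $P\setminus U$ by (F2), or any vertex of $P$ if $P\setminus U$ is empty. It has at least $d-|S\setminus U|/2$ out-neighbors outside $S\cup U$, and they lie in $N^+(S)$. Symmetrically, some vertex of $Q$ has at least $d-|U\setminus S|/2$ in-neighbors outside $S\cup U$, and they lie in $N^-(U)$. These two sets of neighbors are disjoint. Therefore
\[
k\ge|S\cup U|+2d-\frac{|S\setminus U|+|U\setminus S|}2=2d+\frac{|S|+|U|}2>2d+t=k,
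\]
a contradiction.
\end{proof}

Call $W\subseteq V(H)$ \emph{split} if $V(H)$ has a partition into non-empty sets $P_1,P_2$ such that no vertex of $W$ has out-neighbors in both.

\begin{lemma}\label{lem:split}
Let $S,W\subseteq V(H)$ satisfy $|S|\ge d$ and $N^+(S)\subseteq W$. If $k-|W|<\min\{d,2(d-t)\}$, then $W$ is not split.
\end{lemma}

\begin{proof}
Suppose that $P_1,P_2$ show that $W$ is split. Put $E=V(H)\setminus W$ and $X_i=\{w\in W:N^+(w)\subseteq P_i\}$. Since $|E|<d$, every vertex has an in-neighbor in $W$. So $X_1$ and $X_2$ are non-empty, and $|P_1|,|P_2|\ge d$.

Assume first that $E$ meets both parts. Choose $z\in E$ with $d^-(z,E)\le|E|/2$, and choose $z'\in E$ in the other part. They have no common in-neighbor in $W$, so
\[
|N^-(z)\cup N^-(z')|\ge2d-|E|/2>d+t=k-d .
\]
Thus $z$ or $z'$ has an in-neighbor in $S$, contrary to $N^+(S)\subseteq W$.

We may therefore assume that $E\subseteq P_2$. The sets $X_2\cap P_1$ and $X_1\cap P_2$ are independent, so each has size at most $t$. Hence $C=X_1\cap P_1$ is non-empty, and by (F2) it contains a vertex of outdegree at most $|C|/2+t$. This gives $|C|\ge2(d-t)>t$. A vertex of $X_2\cap P_2$ would be non-adjacent to all of $C$, so there is no such vertex. It follows that $|X_2|\le t$ and that $P_2=(X_1\cap P_2)\cup E$, whence $E\ne\emptyset$. All in-neighbors of vertices of $E$ lie in $X_2\cup E$. By (F2), some vertex of $E$ has indegree at most $t+|E|/2<d$, a contradiction.
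\end{proof}

A \emph{hole} in $H$ is a pair $(X,Y)$ of sets of size at least $d$, not necessarily disjoint, with no edge from $X$ to $Y$.

\begin{lemma}\label{lem:holes}
Suppose that $d>2k/5$. If $(X,Y)$ and $(X',Y')$ are holes, then $X'\cap Y\ne\emptyset$.
\end{lemma}

\begin{proof}
The hypothesis says that $d>2t$. Suppose that $X'\cap Y=\emptyset$. We may assume that all four sets have size exactly $d$. By (F1), the numbers $i=|X\cap Y|$ and $i'=|X'\cap Y'|$ are at most $t$. Put $P=X\cap X'$ and $Q=Y\cap Y'$. As $P\subseteq X\setminus Y$ and $Q\subseteq Y'\setminus X'$, we have
\begin{equation}\label{eq:PQ}
|P|+i\le d\qquad\text{and}\qquad|Q|+i'\le d .
\end{equation}

Only $t+i<d$ vertices lie outside $X\cup Y$, so $P\ne\emptyset$. The out-neighbors of vertices of $P$ lie in $V(H)\setminus(Y\cup Y')$, a set of size $t+|Q|$. Hence $|Q|\ge d-t>t$. The in-neighbors of vertices of $Q$ lie in $V(H)\setminus(X\cup X')$, a set of size $t+|P|$. Hence also $|P|>t$.

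Now $P\setminus Y'$ is a subset of $V(H)\setminus(Y\cup Y')$ of size at least $|P|-i'>0$. Likewise, $Q\setminus X$ is a subset of $V(H)\setminus(X\cup X')$ of size at least $|Q|-i>0$. Applying (F2) to these two subsets gives
\[
d\le t+|Q|-\frac{|P|-i'}2\qquad\text{and}\qquad d\le t+|P|-\frac{|Q|-i}2 .
\]
Adding these inequalities and using \eqref{eq:PQ}, we get $2d\le2t+d$, a contradiction.
\end{proof}

We now pass to robust versions. Given an $n$-vertex oriented graph $G$ and a constant $\beta>0$, define for every vertex $x$
\[
W_1(x)=N^+(x),\qquad W_{j+1}(x)=\{z\in V(G):d^-(z,W_j(x))\ge\beta n\}.
\]

\begin{definition}
A set $W\subseteq V(G)$ is \emph{linking} if
\begin{enumerate}[label=(L\arabic*)]
\item every vertex of $G$ has at least $\beta n$ in-neighbors in $W$;
\item for every partition of $V(G)$ into two parts of size at least $n/3$, at least $\beta n$ vertices of $W$ have at least $\beta n$ out-neighbors in each part.
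\end{enumerate}
\end{definition}

Supersets of linking sets are linking. If $W_j(x)$ is linking, then $W_i(x)=V(G)$ for all $i>j$.

\begin{lemma}[Linking Lemma]\label{lem:linking}
Let $1/n\ll\beta\ll\gamma$, and let $G$ be an $n$-vertex oriented graph with $\delta^0(G)\ge\delta n$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $\delta=3/8+\gamma$, then $W_3(x)$ is linking for every vertex $x$.
\item If $\delta=2/5+\gamma$, then there is a non-empty set $K\subseteq V(G)$ such that, for every $x\in K$, the set $W_2(x)$ is linking and $d^+(x,K)\ge\gamma n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $F$ of at most $4\beta n^2$ edges, let $G_F$ be obtained from $G$ by deleting $F$ and all vertices incident with more than $\sqrt\beta\,n$ edges of $F$. Then
\begin{equation}\label{eq:clean}
|V(G_F)|\ge(1-8\sqrt\beta)n\qquad\text{and}\qquad\delta^0(G_F)\ge(\delta-9\sqrt\beta)n .
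\end{equation}
In part (b), call $x$ \emph{poor} if $|V(G)\setminus W_2(x)|\ge(\delta-\gamma/2)n$.

\begin{claim}\label{cl:link}
In part \textnormal{(a)} let $j=3$ and let $x$ be arbitrary. In part \textnormal{(b)} let $j=2$ and let $x$ be a vertex that is not poor. Then $W=W_j(x)$ is linking.
\end{claim}

\begin{proof}
If $W$ satisfies (L2), put $F_1=\emptyset$. Otherwise fix a partition violating (L2). There is then a set $F_1$ of at most $2\beta n^2$ edges after whose deletion no vertex of $W$ has out-neighbors in both parts. Let $F$ consist of $F_1$ and all edges from $W_i(x)$ to $V(G)\setminus W_{i+1}(x)$ for $1\le i<j$. Then $|F|\le4\beta n^2$. Put $H=G_F$, $k=|V(H)|$, $d=\lceil(\delta-\gamma/4)n\rceil$, $t=k-2d$ and $S_i=W_i(x)\cap V(H)$.

By \eqref{eq:clean}, $\delta^0(H)\ge d$ and $|S_1|\ge d$. Also $N_H^+(S_i)\subseteq S_{i+1}$ for $i<j$, and so $|S_{j-1}|\ge d$. In part (a), Lemma~\ref{lem:twostep} gives $k-|S_3|\le t<\min\{d,2(d-t)\}$. In part (b) we have $k-|S_2|<d<2(d-t)$, because $x$ is not poor and $d>2k/5$. In both cases Lemma~\ref{lem:split} shows that $S_j$ is not split in $H$. Both parts of a partition violating (L2) would meet $V(H)$, so (L2) holds.

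In part (a), $|W|\ge k-t=2d\ge3n/4$, so every vertex has at least $n/8$ in-neighbors in $W$. In part (b), every vertex has at least $\gamma n/2$ in-neighbors in $W$. This gives (L1).
\end{proof}

The claim proves (a). It also proves (b), with $K=V(G)$, if no vertex is poor. So let $x_0$ be poor, and put
\[
X=N^+(x_0),\qquad Y=V(G)\setminus W_2(x_0),\qquad K=\{y\in V(G):d^+(y,Y)\le\sqrt\beta\,n\}.
\]
At most $\beta n^2$ edges go from $X$ to $Y$. Hence $|X\setminus K|\le\sqrt\beta\,n$, and $K$ is non-empty.

Suppose that some $y\in K$ is poor. Put $X'=N^+(y)\setminus Y$ and $Y'=V(G)\setminus W_2(y)$, and let $F$ consist of the edges from $X$ to $Y$ and from $X'$ to $Y'$. With $d=\lceil(\delta-3\gamma/4)n\rceil>2n/5$, the pairs $(X,Y)$ and $(X',Y')$ restrict to holes of $G_F$. As $X'\cap Y=\emptyset$, this contradicts Lemma~\ref{lem:holes}. By Claim~\ref{cl:link}, $W_2(y)$ is therefore linking for every $y\in K$.

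Finally, let $F$ be the set of edges from $X$ to $Y$. Then $X\cap Y\cap V(G_F)$ is independent in $G_F$, and so $|X\cap Y|\le n-2\delta^0(G_F)\le(1-2\delta+18\sqrt\beta)n$. Consequently
\[
|V(G)\setminus(X\cup Y)|\le(2-4\delta+\gamma/2+18\sqrt\beta)n .
\]
A vertex $y\in K$ has at most $2\sqrt\beta\,n$ out-neighbors in $Y\cup(X\setminus K)$. Thus
$d^+(y,K)\ge(5\delta-2-\gamma/2-20\sqrt\beta)n\ge\gamma n$.
\end{proof}

\smallskip
\noindent\textbf{4.1.2 Connecting Lemma.}

\smallskip
The following setting is kept until the end of Section~\ref{sec:completion}. We may assume that $\gamma<1/8$. Choose constants with
\begin{equation}\label{eq:hier}
1/n\ll c\ll\xi\ll1/M\ll\varepsilon\ll\eta\ll\rho\ll\alpha\ll\mu\ll\theta\ll\beta\ll1/L\ll\gamma,
\end{equation}
where $L$ and $M$ are integers. Let $G$ and $T$ be as in Theorem~\ref{thm:main}, and write $V=V(G)$. In case (i), put $\ell=3$ and $K=V$. In case (ii), put $\ell=2$ and take $K$ from Lemma~\ref{lem:linking}(b). In both cases:
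\begin{enumerate}[label=(G\arabic*)]
\item for every $x\in V$, the set $W_3(x)$ is linking and $W_4(x)=V$;
\item for every $x\in K$, the set $W_\ell(x)$ is linking and $d^+(x,K)\ge\gamma n$.
\end{enumerate}
In particular, there are at most $3n+1$ distinct sets $W_j(x)$.

Call a non-empty set $R\subseteq V$ \emph{representative} if $d^-(z,W_j(x)\cap R)\ge\beta|R|/2$ for all $x\in V$, $j\ge1$ and $z\in W_{j+1}(x)$. The set $V$ itself is representative.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
Let $R$ be representative, let $i\ge2$, and let $\emptyset\ne B_i\subseteq W_i(x)$. There are sets $B_1,\dots,B_{i-1}\subseteq R$, each of size at least $\beta|R|/4$, such that $B_1\subseteq N^+(x)$ and, for $1\le j<i$, every vertex of $B_j$ has at least $\beta|B_{j+1}|/4$ out-neighbors in $B_{j+1}$.
\end{lemma}

\begin{proof}
Given $B_{j+1}\subseteq W_{j+1}(x)$, let $B_j$ consist of the vertices of $W_j(x)\cap R$ with at least $\beta|B_{j+1}|/4$ out-neighbors in $B_{j+1}$. At least $\beta|R||B_{j+1}|/2$ edges go from $W_j(x)\cap R$ to $B_{j+1}$, and at most $\beta|R||B_{j+1}|/4$ of them start outside $B_j$. Hence $|B_j|\ge\beta|R|/4$.
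\end{proof}

We call $B_1,\dots,B_{i-1}$ a \emph{route} from $x$ to $B_i$ in $R$. Next define
\[
K_0=K,\qquad K_{i+1}=\{z\in V:d^+(z,K_i)\ge\beta^3n\}.
\]
By (G2) we have $K_0\subseteq K_1$, and by induction $K_i\subseteq K_{i+1}$ for all $i$. For any vertex $x$, a route $B_1,B_2,B_3$ from $x$ to $K\subseteq W_4(x)$ in $V$ satisfies $B_3\subseteq K_1$, $B_2\subseteq K_2$ and $B_1\subseteq K_3$, so $x\in K_4$. Thus $K_4=V$.

Apply Lemma~\ref{lem:cut} to $T$. For an anchor $a$ and a child $u$ of $a$, the \emph{piece} starting at $u$ is the set of all $v$ for which $T$ has a path from $u$ to $v$, possibly of length zero, containing no anchor except possibly $v$. The anchor $a$ is the \emph{base} of this piece, and the \emph{level} of $v$ is its distance below $a$. The piece is \emph{trivial} if $u$ is an anchor, in which case it equals $\{u\}$. The pieces partition the non-root vertices of $T$, and each has at most $2\xi n$ vertices.

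Order the pieces so that each base is the root or lies in an earlier piece. Choose subtrees $T_0\subseteq T_1$, each consisting of the root and an initial segment of the pieces, with
\begin{equation}\label{eq:sizes}
\mu n\le|T_0|\le2\mu n\qquad\text{and}\qquad4\rho n\le n-|T_1|\le5\rho n .
\end{equation}
A vertex of $T_0$ that is not an anchor has all its children in $T_0$.

A partial embedding $\varphi$ of $T$ is \emph{proper} if $\varphi(a)\in K_{r(a)}$ for every anchor $a$ in its domain. By (A2), (G1) and (G2), the following statements hold.
\begin{enumerate}[label=(P\arabic*)]
\item Properness puts no restriction on the anchors in non-trivial pieces, since $K_4=V$.
\item If $\varphi$ is proper and $\{u\}$ is a trivial piece with embedded base $a$, then $\varphi(a)\in K_{r(u)+1}$. So $\varphi(a)$ has at least $\beta^3n$ out-neighbors in $K_{r(u)}$.
\item If $\varphi$ is proper and $a$ is an embedded anchor, then $W_{s(a)}(\varphi(a))$ is linking, and $W_i(\varphi(a))=V$ for $i>s(a)$.
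\end{enumerate}

\smallskip
\noindent\textbf{4.1.3 Absorbing Lemma.}

\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
There is a proper embedding $\varphi$ of $T_0$ in $G$ with the following property. If $\varphi$ extends to an embedding of a subtree of $T$ with at least $(1-\alpha)n$ vertices, then $G$ contains $T$.
\end{lemma}

\begin{proof}
Given such an extension, we shall add the missing vertices one at a time, parents before children. In each of these at most $\alpha n$ steps we have the image $x$ of the parent of the new vertex, and an unused vertex $y$. It suffices to modify the embedding, without moving that parent, so that some vertex of $N^+(x)$ is unused. Put $\lambda=1/(10(L+3))$.

\medskip
\emph{Case 1: $T_0$ has fewer than $\lambda\mu n$ leaves.}
Delete from $T_0$ its leaves, its anchors and its vertices with at least two children. At most $3\lambda\mu n$ vertices are deleted. The rest is a union of at most $3\lambda\mu n$ paths, since the last vertex of each path has a deleted child. These paths contain $m=\lfloor\mu n/(2(L+3))\rfloor$ disjoint paths with $L+3$ vertices each, which we call \emph{bare}. Each vertex of a bare path has exactly one child in $T$.

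Call an $L$-set $S\subseteq V$ \emph{dense} if $\delta^0(G[S])\ge(3/8+\gamma/2)L$. Call it \emph{useful} for $(x,y)$ if it is dense and each of $d^+(x,S)$, $d^+(y,S)$, $d^-(y,S)$ is at least $(3/8+\gamma/2)L$. Choose $m$ disjoint $L$-sets in turn, each uniformly from the vertices not chosen before. At most $\mu n$ vertices are ever excluded. By Chernoff's bound and $1/L\ll\gamma$, each set is useful for a given pair with conditional probability at least $1/2$. By Lemma~\ref{lem:azuma} and a union bound, we may fix the sets so that at least $m/4$ are useful for each pair $(x,y)$. Discard those that are not dense. In each remaining set $S$, fix distinct vertices $a_S,b_S$ and, by Lemma~\ref{lem:hamcon}, a Hamilton path of $G[S]$ from $a_S$ to $b_S$. Assign a different bare path to each $S$, and reserve the vertices of $S$ for it.

Embed $T_0$ greedily from the root down, starting at an unreserved vertex of $K$. At most $3\mu n$ vertices are used or reserved, so (P1) and (P2) let us keep the embedding proper. Suppose that we reach the bare path assigned to $S$, and that the parent of its first vertex is at $x'$. Since $a_S\in W_4(x')$, we can choose distinct free vertices $z_3\in W_3(x')$, $z_2\in W_2(x')$ and $z_1\in W_1(x')$, in this order, so that $x'z_1z_2z_3a_S$ is a path. Map the bare path to $z_1z_2z_3$ followed by the Hamilton path of $G[S]$.

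Now consider a step with vertices $x$ and $y$. Since $\alpha n<m/4$, some set $S$ that is useful for $(x,y)$ has not been altered in an earlier step. Choose $z\in N^+(x)\cap S$ different from $a_S$ and $b_S$. The subgraph induced by $(S\setminus\{z\})\cup\{y\}$ has minimum semidegree at least $(3/8+\gamma/3)L$, so it has a Hamilton path from $a_S$ to $b_S$. Using this path in place of the old one frees $z$, as required.

\medskip
\emph{Case 2: $T_0$ has at least $\lambda\mu n$ leaves.}
We first define some sets that do not depend on the embedding. For every linking set $W$ of the form $W_j(x')$ and every vertex $x$, put $Y_0=N^+(x)$ and
\begin{equation}\label{eq:layers}
Z_i=\{z\in W:d^+(z,Y_i)\ge\beta n\},\qquad Y_{i+1}=Y_i\cup\{y\in V:d^-(y,Z_i)\ge2\theta n\}.
\end{equation}
If $|Y_i|>2n/3$, then $Z_i=W$, and $Y_{i+1}=V$ by (L1). Otherwise (L2) gives at least $\beta^2n^2$ edges from $Z_i$ to $V\setminus Y_i$, and so $|Y_{i+1}\setminus Y_i|\ge(\beta^2-2\theta)n\ge\beta^2n/2$. Hence $Y_q=V$ for $q=\lceil2/\beta^2\rceil$. Let $\mathcal Z$ be the family of all sets $Z_i\cap N^-(y)$, over all choices of $W$, $x$, $i<q$ and $y\in Y_{i+1}\setminus Y_i$. Then $|\mathcal Z|=O(n^3)$, and every member has at least $2\theta n$ vertices.

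At least $\lambda\mu n/2$ leaves of $T_0$ are neither anchors nor shallow, and these are leaves of $T$. In each non-trivial piece of $T_0$, choose a residue class of levels modulo $4$ that contains at least a quarter of the leaves of this kind in the piece. Call these leaves in the chosen classes \emph{special}. Their total number $\Lambda$ satisfies $\Lambda\ge\lambda\mu n/8$. For a piece with base $a$, there is $i_0\in\{s(a),\dots,s(a)+3\}$ such that all parents of its special leaves have levels in $\{i_0,i_0+4,i_0+8,\dots\}$. Call these levels \emph{marked}.

We embed the root in $K$, and then the pieces of $T_0$ in order, leaving out the special leaves for now. For $z\in V$, let $\omega(z)$ be the number of special leaves $v$ in the completed pieces such that $z$ is an out-neighbor of the image of the grandparent of $v$. Trivial pieces are embedded by (P2). For a non-trivial piece whose base is at $x'$, the set $W_{i_0}(x')$ is linking by (P3). Put
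\[
B=\{z\in W_{i_0}(x'):\omega(z)<\theta^2\Lambda\}.
\]
If $|B|<\theta n$, call the piece \emph{saturated} and replace $B$ by $W_{i_0}(x')$. Embed the piece level by level, in a fixed order, according to these rules.
\begin{itemize}
\item Levels $1,\dots,i_0-1$ go greedily into the sets of a route from $x'$ to $B$ in $V$.
\item A vertex on a marked level goes to a uniformly random unused out-neighbor of the image of its parent.
\item If a vertex on a marked level is at $x''$, then its descendants on the next three levels, other than special leaves, go greedily into the sets of a route from $x''$ to $B\subseteq W_4(x'')$ in $V$.
\end{itemize}
Each greedy choice is possible, because $\beta^2n/16>2\mu n$. The grandparent of each special leaf of the piece lies on the level just above a marked one, so its image has at least $\beta|B|/4$ out-neighbors in $B$.

\begin{claim}\label{cl:sat}
For every outcome of the random choices, some piece is saturated.
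\end{claim}

\begin{proof}
Suppose not. Count the pairs $(v,z)$ in which $v$ is a special leaf, $z$ lies in the set $B$ of the piece of $v$, and $z$ is an out-neighbor of the image of the grandparent of $v$. There are at least $\Lambda\beta\theta n/4$ such pairs. On the other hand, $z$ belongs to $B$ only while $\omega(z)<\theta^2\Lambda$, so it occurs in at most $\theta^2\Lambda+2\xi n\le2\theta^2\Lambda$ pairs. This contradicts $\theta\ll\beta$.
\end{proof}

From now on $\omega$ denotes the final values. For $Z\in\mathcal Z$, let $p(Z)$ be the number of special leaves whose parent is embedded in $Z$. A vertex on a marked level whose parent is at $g$ lands in $Z$ with conditional probability at least $(d^+(g,Z)-2\mu n)/n$. Weight each such vertex by its number of special children. The weighted sum of these conditional probabilities is at least $\frac1n\sum_{z\in Z}\omega(z)-2\mu\Lambda$, and the squares of the weights sum to at most $n\Delta(T)\le n^{3/2}$. By Lemma~\ref{lem:azuma} and a union bound, we may fix an outcome in which
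\begin{equation}\label{eq:pZ}
p(Z)\ge\frac1n\sum_{z\in Z}\omega(z)-3\mu\Lambda\qquad\text{for all }Z\in\mathcal Z .
\end{equation}
By Claim~\ref{cl:sat}, there is a linking set $W$ of the form $W_j(x')$ in which all but at most $\theta n$ vertices $z$ satisfy $\omega(z)\ge\theta^2\Lambda$. Fix this $W$ in \eqref{eq:layers}. Then \eqref{eq:pZ} gives
\[
p(Z_i\cap N^-(y))\ge\theta^3\Lambda-3\mu\Lambda\ge\theta^3\Lambda/2
\]
for all $x\in V$, $i<q$ and $y\in Y_{i+1}\setminus Y_i$.

Now embed the special leaves one at a time, each at a uniformly random unused out-neighbor of the image of its parent. A leaf whose parent is in $Z_i$ lands in $Y_i$ with conditional probability at least $\beta/2$. By Lemma~\ref{lem:azuma} and a union bound, we obtain a proper embedding $\varphi$ of $T_0$ with the following property.
\begin{quote}
$(*)$ For all $x\in V$, $i<q$ and $y\in Y_{i+1}\setminus Y_i$, at least $\beta\theta^3\Lambda/8$ special leaves are embedded in $Y_i$ and have their parent embedded in $N^-(y)$.
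\end{quote}

Consider a step with vertices $x$ and $y$. If $y\in Y_0=N^+(x)$, nothing needs to be changed. Otherwise $y\in Y_{i+1}\setminus Y_i$ for some $i<q$. Take a special leaf given by $(*)$ that has never been moved, and move it to $y$. This frees a vertex of $Y_i$. Repeating this with the freed vertex in place of $y$, we free a vertex of $Y_0$ after at most $q$ moves. Over all steps we make at most $q\alpha n<\beta\theta^3\Lambda/8$ moves, so a suitable leaf is always available.
\end{proof}

\smallskip
\noindent\textbf{4.1.4 Almost Covering Lemma.}

\begin{lemma}[Almost Covering Lemma]\label{lem:cover}
Every proper embedding $\varphi$ of $T_0$ in $G$ extends to an embedding of $T_1$.
\end{lemma}

\begin{proof}
Choose a uniformly random set $R$ of $\rho n$ vertices outside $\varphi(T_0)$. Since $\mu\ll\beta$, Chernoff's bound and a union bound let us fix $R$ so that it is representative and
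\begin{equation}\label{eq:KR}
d^+(z,K_i\cap R)\ge\beta^3|R|/2\qquad\text{for all }0\le i\le4\text{ and }z\in K_{i+1}.
\end{equation}
Only shallow vertices will be embedded in $R$, so at most $\eta n$ of its vertices will be used.

Let $G'=G-\varphi(T_0)-R$. Then $\delta^0(G')\ge(3/8+\gamma/2)n$. Apply Lemma~\ref{lem:cycle} to $G'$ to obtain $V_1,\dots,V_k$, of common size $m\ge n/(2M)$. By \eqref{eq:sizes},
\[
|T_1|-|T_0|\le|V(G')|-3\rho n\le km-2\rho n\le(1-2\rho)km .
\]
For each non-trivial piece $Q$ of $T_1$ outside $T_0$, choose $\sigma_Q\in\mathbb Z_k$ uniformly and independently. If $Q$ has base $a$, assign its vertices of level $j>s(a)$ to $V_{\sigma_Q+j}$. The number of vertices assigned to a given cluster has mean at most $(1-2\rho)m$ and variance at most $\sum_Q|Q|^2\le2\xi n^2$. By Chebyshev's inequality, it exceeds $(1-\rho)m$ with probability at most $8\xi M^2/\rho^2<1/k$. Fix the values $\sigma_Q$ so that this happens for no cluster.

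We embed the pieces in order, keeping the embedding proper. A trivial piece $\{u\}$ goes into $K_{r(u)}\cap R$. This is possible by (P2), \eqref{eq:KR} and $\eta\ll\rho$.

Let $Q$ be a non-trivial piece with base $a$, and put $x=\varphi(a)$ and $s=s(a)$. Let $U_i$ be the set of vertices of $V_i$ that are unused when we start on $Q$, so $|U_i|\ge\rho m$. Call a vertex of $U_i$ \emph{typical} if it has at least $(\eta-\varepsilon)|U_{i+1}|$ out-neighbors in $U_{i+1}$. By regularity, all but at most $\varepsilon m$ vertices of $U_i$ are typical. Let $B$ be the set of typical vertices in $U_{\sigma_Q+s+1}$. Then $|B|\ge\rho m/2$, and $B\subseteq W_{s+1}(x)=V$ by (P3). Take a route $B_1,\dots,B_s$ from $x$ to $B$ in $R$.

Embed levels $1,\dots,s$ of $Q$ greedily in $B_1,\dots,B_s$. These vertices are shallow, and each has at least $\beta^2\rho n/16>\eta n$ candidates. Embed level $s+1$ greedily in $B$, where each vertex has at least $\beta\rho m/8>|Q|$ candidates. Finally, embed each deeper vertex at a typical vertex of its assigned cluster. Its parent is at a typical vertex of the preceding cluster, so the number of unused choices is at least
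\[
(\eta-\varepsilon)\rho m-\varepsilon m-2\xi n>0 .
\]
By (P1) the embedding remains proper.
\end{proof}

\subsection{Completion of Theorem~\ref{thm:main}}\label{sec:completion}

Choose the constants as in \eqref{eq:hier} and the subtrees $T_0\subseteq T_1$ as in \eqref{eq:sizes}. Let $\varphi$ be the proper embedding of $T_0$ given by Lemma~\ref{lem:absorb}. By Lemma~\ref{lem:cover}, it extends to $T_1$. Since $|T_1|\ge(1-5\rho)n\ge(1-\alpha)n$, Lemma~\ref{lem:absorb} shows that $G$ contains $T$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

(a) Partition the vertices into sets $A,B,C,D$ of size $n/4+O(1)$ with $|B|\ge|D|+2$. Add all edges from $A$ to $B$, from $B$ to $C$, from $C$ to $D$ and from $D$ to $A$. Put tournaments on $A$ and $C$, and a bipartite tournament between $B$ and $D$, all as regular as possible. Then $\delta^0(G)\ge3n/8-O(1)$. Every path between two distinct vertices of $B$ meets $D$, so a path contains at most $|D|+1$ vertices of $B$. Thus $G$ has no Hamilton path.

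\smallskip
(b) Partition the vertices as equally as possible into sets $V_i$, $i\in\mathbb Z_5$, and add all edges from $V_i$ to $V_{i+1}\cup V_{i+2}$. Then $\delta^0(G)\ge2\lfloor n/5\rfloor$. Let $b=\lceil n^{1/3}\rceil$, and let $T$ be an $n$-vertex arborescence of depth at most $3$ in which each vertex has at most $b$ children. Suppose that $T$ is embedded with its root in $V_i$. The vertices at depth $3$ lie in $V_{i+3}\cup\dots\cup V_{i+6}$, and so they avoid $V_{i+2}$. Only $1+b+b^2<|V_{i+2}|$ vertices of $T$ can have smaller depth, so $V_{i+2}$ is not covered, a contradiction.

\smallskip
(c) Let $k=\lfloor n/2\rfloor-1$, and let $G$ have vertex set $\mathbb Z_n$ and all edges from $i$ to $i+1,\dots,i+k$. Let $T$ be an $n$-vertex arborescence of depth at most $2$ in which each vertex has at most $\lceil\sqrt n\,\rceil$ children. From any vertex of $G$, only $2k+1<n$ vertices can be reached in at most two steps. Hence $G$ does not contain $T$. \qed

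\section{Concluding remarks}\label{sec:remarks}

We have found the order of the largest maximum degree for which a semidegree condition forces all spanning arborescences in an oriented graph. Reversing all edges gives the same result for trees whose edges point towards the root. For arbitrary orientations, Proposition~\ref{prop:sharp}(b) lowers the upper bound in Problem~\ref{prob} from $O(n^{1/2})$ to $O(n^{1/3})$ when $\delta<2/5$.

\begin{question}
Does Theorem~\ref{thm:main} hold for all oriented trees $T$?
\end{question}

Our argument depends on the orientation in two essential ways. Lemmas~\ref{lem:twostep}--\ref{lem:holes} concern consistently directed walks, and their proofs do not apply to antidirected ones. Moreover, all vertices on one level of a piece can follow the same route, whereas in a general tree a vertex may have to serve descendants with several orientation patterns at once.

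It would also be interesting to locate the transition more precisely. By Proposition~\ref{prop:sharp}(b), semidegree $2\lfloor n/5\rfloor$ allows only maximum degree $O(n^{1/3})$.

\begin{question}
How large must $g(n)$ be for $\delta^0(G)\ge2n/5+g(n)$ to force every spanning arborescence of maximum degree at most $c\sqrt n$, for some constant $c>0$?
\end{question}

\end{document}
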